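\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremintro}{Theorem}
\newtheorem{questionintro}[theoremintro]{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\KM}{\mathrm{K}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Qpb}{\overline{\QQ}_p}

\title{Split symbol algebras without split lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We construct a regular local $\CC$-algebra and elements $x,y,z$ of its residue field such that the degree $p$ symbol algebras $(x,y)$, $(y,z)$, $(z,x)$ are split, while no lifts of $x,y,z$ give three split Azumaya algebras. The same happens for a cycle of symbols of any odd length $r\le p$. The obstruction is an unramified cohomology class of degree $r$, which we detect at a valuation of residue characteristic $p$.

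It follows that, for every odd $r$ with $3\le r\le p$, an explicit group of order $p^{2r}$ has a field of invariants with nonzero unramified cohomology in degree $r$. For $r=3$ and arbitrary odd $p$, the earlier examples had order $p^{12}$ and $p^9$.
\end{abstract}

\maketitle

\section*{Introduction}

Auel, First and Williams \cite[\S5]{AFW} construct generic Azumaya algebras with involution, and prove that their centers are smooth by lifting algebras across square-zero ideals. Lifting from the residue field of an arbitrary local ring is much harder. By work of Saltman \cite{Sa84b}, it is governed by the retract rationality of the field over which the generic object is defined. For central simple algebras of prime degree this field is retract rational \cite{Sa84b}, and in degree $5$ it has recently been shown to be rational \cite{Be}. In general degree, with or without an involution, its retract rationality over $\CC$ is a long-standing problem.

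We do not solve that problem. We treat a more modest one, in which each algebra lifts trivially and the difficulty is to preserve relations. Fix an odd prime $p$, and write $(a,b)$ for the symbol algebra of degree $p$ attached to two units of a $\CC$-algebra.

\begin{theoremintro}\label{TH:lift}
There is a regular local $\CC$-algebra $R$, with residue field $K$, and there are $x,y,z\in K^\times$ with the following properties. The algebras
\[
(x,y),\qquad (y,z),\qquad (z,x)
\]
are split. For all lifts $\tilde x,\tilde y,\tilde z\in R^\times$, at least one of the Azumaya algebras $(\tilde x,\tilde y)$, $(\tilde y,\tilde z)$, $(\tilde z,\tilde x)$ is not split.
\end{theoremintro}

This comes from a statement about generic splitting fields. Let $\Gamma$ be a simple graph with vertices $1,\dots,n$. Let $X_\Gamma$ be the product, over the edges $ij$ with $i<j$, of the Severi--Brauer varieties of the algebras $(t_i,t_j)$ over $\CC(t_1,\dots,t_n)$, and let $K_\Gamma$ be its function field. The field $K_\Gamma$ is unirational over $\CC$, and it is rational when $\Gamma$ is a forest.

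\begin{theoremintro}\label{TH:main}
Let $r=2s+1$ satisfy $3\le r\le p$, and suppose that the vertices $i_1,\dots,i_r$ form a cycle in $\Gamma$. Then the symbol
\[
(t_{i_1},\dots,t_{i_r})\in \Hoh^r(K_\Gamma,\ZZ/p^{s+1})
\]
is unramified over $\CC$ and has order exactly $p$. Moreover $\Hoh^r_\nr(K_\Gamma/\CC,\ZZ/p)\ne0$, and $K_\Gamma$ is not retract rational over $\CC$.
\end{theoremintro}

Up to adjoining indeterminates, $K_\Gamma$ is the field of invariants of a $p$-group of nilpotency class at most $2$. We therefore obtain counterexamples to Noether's problem.

\begin{theoremintro}\label{TH:noether}
For every odd $r$ with $3\le r\le p$, there is a group $P$ of order $p^{2r}$ such that
\[
\Hoh^r_\nr(\CC(V)^P/\CC,\ZZ/p)\neq 0
\]
for every faithful complex representation $V$ of $P$. When $r=3$, one may take the free group of class $2$ and exponent $p$ on three generators.
\end{theoremintro}

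\medskip

Saltman \cite{Sa84a} and Bogomolov \cite{Bo} obstructed Noether's problem over $\CC$ using the unramified Brauer group. Colliot-Th\'el\`ene and Ojanguren \cite{CTO} introduced higher unramified cohomology, along with the strategy we follow: one makes a symbol unramified by passing to a splitting field of other symbols, and then proves that it survives. Peyre \cite{Pe93} and Asok \cite{As} developed this strategy for unirational fields. For fields of invariants and degree $3$, Peyre \cite{Pe08} found groups of order $p^{12}$ for every odd $p$. Hoshi, Kang and Yamasaki lowered this to $p^9$ in \cite{HKY16}, and found examples of order $p^5$ for $p=3,5,7$ by machine computation in \cite{HKY20}. Theorem~\ref{TH:noether} improves these orders for $p\ge 11$, and it applies in every odd degree from $3$ to $p$.

Two features distinguish our construction. The symbol in Theorem~\ref{TH:main} vanishes modulo $p$, and even modulo $p^s$, so it is not seen by the exterior algebra over $\ZZ/p$ used in \cite{Pe93,Pe08}. Also, we prove that it survives without computing the kernel of restriction to $K_\Gamma$. We specialize the $t_i$ to $p$-adic units whose distance from $1$ is about half, in valuation, of what would force them to be $p$-th powers. Any two of them then give a split algebra, but their full symbol remains visible in the filtration of Bloch and Kato \cite{BK}. The use of that filtration to show that a class is nonzero at the generic point of a complex variety goes back to Bloch and Esnault \cite{BE}.

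\medskip

For quaternion algebras the obstruction attached to a triangle is zero (Remark~\ref{RM:two}), so our result gives no information on algebras with an involution of the first kind. Even for odd $p$, we leave the following open.

\begin{questionintro}
Is $K_\Gamma$ retract rational over $\CC$ whenever $\Gamma$ is bipartite?
\end{questionintro}

\medskip

Section~1 collects the facts about Milnor K-theory that we need. Section~2 defines the obstruction and shows that it is unramified. Section~3 evaluates it over a $p$-adic field. The three theorems are deduced in Section~4.

\section{Preliminaries}

Except in Remark~\ref{RM:two}, $p$ is an odd prime. We fix a compatible system of roots of unity in $\CC$ and use it to omit Tate twists.

\subsection{Milnor K-theory}

Write $\KM_*(F)$ for the Milnor K-ring of a field $F$; see \cite[Ch.~7]{GS}. We use the relations $\{a,b\}=-\{b,a\}$ and $\{a,a\}=\{a,-1\}$, as well as the following standard identity.

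\begin{lemma}\label{LM:identity}
Let $u,w\in F\setminus\{0,1\}$ satisfy $w(1-u)\neq1$. Then
\[
\{1-u,\,1-w\}=\Bigl\{1+\frac{uw}{1-w},\ w(1-u)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $h=1+uw/(1-w)$, so that $1-w(1-u)=(1-w)h$. The Steinberg relation gives
\[
0=\{(1-w)h,\ w(1-u)\}=\{1-w,\,1-u\}+\{h,\ w(1-u)\}.\qedhere
\]
\end{proof}

Suppose now that $F\supseteq\CC$. The norm residue theorem \cite{MS,Vo} says that
\[
\KM_q(F)/p^m\longrightarrow \Hoh^q(F,\ZZ/p^m)
\]
is an isomorphism for all $q$ and $m$, and we identify the two groups. In particular, $(a,b)$ is split if and only if $\{a,b\}\in p\KM_2(F)$.

\begin{lemma}\label{LM:divide}
If $F\supseteq \CC$, then multiplication by $p^s$ is an injection $\KM_q(F)/p\to \KM_q(F)/p^{s+1}$.
\end{lemma}

\begin{proof}
The map $\Hoh^{q-1}(F,\ZZ/p^{s+1})\to \Hoh^{q-1}(F,\ZZ/p^s)$ is onto, since the target is generated by symbols. Apply the cohomology sequence of $0\to\ZZ/p\to\ZZ/p^{s+1}\to\ZZ/p^s\to0$.
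\end{proof}

\subsection{Residues and rationality}

A discrete valuation $v$ on $F$ with residue field $\kappa$ has a residue map $\partial_v:\KM_q(F)\to \KM_{q-1}(\kappa)$. This map kills symbols of units and factors through the completion of $F$. A class in $\KM_q(F)/p^m$ is \emph{unramified} if it is killed by $\partial_v$ for every discrete rank one valuation $v$ trivial on $\CC$. These classes form the group $\Hoh^q_\nr(F/\CC,\ZZ/p^m)$. It is unchanged by adjoining indeterminates to $F$ \cite[Prop.~1.2]{CTO}, so it vanishes when $q>0$ and $F/\CC$ is rational.

A uniformizer of $v$ determines a specialization homomorphism $\KM_q(F)\to\KM_q(\kappa)$, which takes a symbol of units to the symbol of their residues. If $R$ is a regular local ring with residue field $K$, composing such maps along a regular system of parameters gives a homomorphism
\begin{equation}\label{EQ:spec}
\KM_q(\operatorname{Frac}R)\longrightarrow\KM_q(K)
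\end{equation}
that has the same effect on symbols of units of $R$.

A field $K/\CC$ is \emph{retract rational} if it is the fraction field of a finitely generated $\CC$-algebra $A$ whose identity map factors through a $\CC$-algebra of the form $\CC[y_1,\dots,y_N][f^{-1}]$.

\subsection{The Bloch--Kato filtration}

\begin{theorem}[Bloch, Kato]\label{TH:BK}
Let $L$ be a complete discretely valued field of characteristic $0$, with uniformizer $\pi$ and residue field $\kappa$ of characteristic $p$, and let $e=\operatorname{ord}_\pi(p)$. Let $1\le m<ep/(p-1)$, and let $f,g_2,\dots,g_q$ be units. If the differential form
\[
\bar f\,\dlog \bar g_2\wedge\dots\wedge\dlog\bar g_q\in\Omega^{q-1}_\kappa
\]
is not closed, then $\{1+\pi^mf,g_2,\dots,g_q\}\neq0$ in $\KM_q(L)/p$.
\end{theorem}

\begin{proof}
This is part of the computation of the unit filtration of $\KM_q(L)/p$ in \cite[Cor.~1.4.1 and \S\S4--5]{BK}. The displayed form is sent to the displayed symbol by a homomorphism from $\Omega_\kappa^{q-1}$ to the $m$-th graded piece. The kernel of that homomorphism is zero if $p\nmid m$, and is the group of closed forms if $p\mid m$.
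\end{proof}

\section{An Invariant of Odd Cycles}

Let $r=2s+1\geq3$ and let $F\supseteq\CC$. A \emph{split cycle} over $F$ is a family $\mathbf a=(a_1,\dots,a_r)$ in $F^\times$, indexed modulo $r$, such that every algebra $(a_i,a_{i+1})$ is split. Put
\[
\sigma(\mathbf a)=\{a_1,\dots,a_r\}\in\KM_r(F).
\]

\begin{lemma}\label{LM:invariant}
For a split cycle $\mathbf a$, there is a unique $\iota(\mathbf a)\in \KM_r(F)/p$ such that
\[
p^s\iota(\mathbf a)=\sigma(\mathbf a)\quad\text{in }\KM_r(F)/p^{s+1}.
\]
It is compatible with field extensions, and depends only on the classes of the $a_i$ in $F^\times/F^{\times p}$.
\end{lemma}

\begin{proof}
Fix any $i$. Since $r$ is odd, the indices other than $i$ fall into $s$ consecutive pairs, and so
\[
\sigma(\mathbf a)=\pm\{a_i\}\cdot\tau_i,\qquad\text{where}\quad
\tau_i=\prod_{l=1}^s\{a_{i+2l-1},a_{i+2l}\}\in p^s\KM_{r-1}(F).
\]
Thus $\iota(\mathbf a)$ exists. It is unique by Lemma~\ref{LM:divide}, and hence compatible with field extensions. Replacing $a_i$ by $a_ib^p$ gives another split cycle, and changes $\sigma(\mathbf a)$ by $\pm p\{b\}\tau_i\in p^{s+1}\KM_r(F)$.
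\end{proof}

\begin{proposition}\label{PR:unramified}
The class $\iota(\mathbf a)$ is unramified.
\end{proposition}

\begin{proof}
Let $v$ be a discrete valuation trivial on $\CC$, with residue field $\kappa$. We may assume that $F$ is complete.

Suppose first that $p$ divides every $v(a_i)$. By Lemma~\ref{LM:invariant} we may take all the $a_i$ to be units. Then $\partial_v\sigma(\mathbf a)=0$, and Lemma~\ref{LM:divide}, applied to $\kappa$, gives $\partial_v\iota(\mathbf a)=0$.

Suppose next that $p\nmid v(a_i)$ for some $i$. Write $a_{i+1}=a_i^m u b^p$ with $m\in\ZZ$, $u$ a unit and $b\in F^\times$. The element $\{a_i,a_i\}=\{a_i,-1\}$ is killed by $2$, so it is divisible by every power of $p$. Hence $\{a_i,u\}\in p\KM_2(F)$. Taking residues shows that $\bar u$ is a $p$-th power, and by Hensel's lemma so is $u$. By Lemma~\ref{LM:invariant} we may therefore take $a_{i+1}=a_i^m$. Now $\sigma(\mathbf a)$ is a multiple of $\{a_i,a_i\}$, and $\iota(\mathbf a)=0$.
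\end{proof}

\begin{remark}\label{RM:two}
Lemma~\ref{LM:invariant} also holds for $p=2$, but then $\iota=0$ when $r=3$. Indeed, $a_2$ is a norm from $F(\sqrt{a_1})$. Unless $a_1$ is a square, it follows that $a_2$ is, modulo squares, one of $1$, $-a_1$ or $1-a_1/c^2$. Only the last case needs an argument, and there $\{a_1,a_2,a_3\}=2\{c,a_2,a_3\}\in4\KM_3(F)$.
\end{remark}

\section{A $p$-adic Computation}

Fix an isomorphism of fields $\CC\cong\Qpb$, and normalize the valuation by $v(p)=1$. Put
\[
c=\frac{p}{p-1}.
\]
For a finite extension $E/\QQ_p$ inside $\Qpb$, let $L_E$ be the completion of $E(x_1,\dots,x_n)$ for the Gauss valuation. A uniformizer of $E$ is one of $L_E$, and the residue field of $L_E$ is $k_E(x_1,\dots,x_n)$, where $k_E$ is the residue field of $E$. Let $L$ be the union of the fields $L_E$. It is a henselian valued field containing $\CC$, with residue field $\overline{\mathbb F}_p(x_1,\dots,x_n)$.

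\begin{lemma}\label{LM:root}
Let $\mu\in\Qpb^\times$ satisfy $v(\mu)>c-1$, and let $y\in L$ be a unit. Then $1+p\mu y=(1+\mu z)^p$ for a unit $z\in L$ with $\bar z=\bar y$.
\end{lemma}

\begin{proof}
The equation to be solved is
\[
z+\sum_{j=2}^{p-1}\frac1p\binom pj\mu^{j-1}z^j+\frac{\mu^{p-1}}{p}z^p=y .
\]
As $c-1=1/(p-1)$, the coefficients of $z^2,\dots,z^p$ have positive valuation. Hensel's lemma applies.
\end{proof}

\begin{lemma}\label{LM:nonzero}
Let $f_1,\dots,f_q\in L$ be units with $\dlog\bar f_1\wedge\dots\wedge\dlog\bar f_q\ne0$. Let $1\le j\le q$, and let $\nu_1,\dots,\nu_j\in\Qpb^\times$ have positive valuations whose sum is less than $c$. Then
\[
\{1-\nu_1f_1,\dots,1-\nu_jf_j,\ f_{j+1},\dots,f_q\}\neq0\quad\text{in }\KM_q(L)/p.
\]
\end{lemma}

\begin{proof}
We use induction on $j$. Suppose $j=1$. If the symbol vanished, it would vanish over some $L_E$ with $\nu_1\in E$. Write $-\nu_1=\pi^m\epsilon$, with $\pi$ a uniformizer and $\epsilon$ a unit of $E$. Then $1\le m<ep/(p-1)$. Since $\bar\epsilon$ lies in a finite field,
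\[
d\bigl(\bar\epsilon\bar f_1\,\dlog\bar f_2\wedge\dots\wedge\dlog\bar f_q\bigr)
=\bar\epsilon\bar f_1\,\dlog\bar f_1\wedge\dots\wedge\dlog\bar f_q\neq0,
\]
contradicting Theorem~\ref{TH:BK}.

Suppose $j\ge2$. The constant $\nu_2$ is a $p$-th power, so Lemma~\ref{LM:identity} gives
\[
\{1-\nu_1f_1,\,1-\nu_2f_2\}\equiv\{1-\nu_1\nu_2f_1',\ f_2'\}\pmod p,
\]
where $f_1'=-f_1f_2/(1-\nu_2f_2)$ and $f_2'=f_2(1-\nu_1f_1)$. These are units with residues $-\bar f_1\bar f_2$ and $\bar f_2$. Neither the wedge product of logarithmic differentials nor the sum of the valuations has changed. After reordering the entries, we are in the case $j-1$.
\end{proof}

Let $r=2s+1$ satisfy $3\le r\le\min(n,p)$. The inequality $c/2<(c+s)/r$ is equivalent to $(r-2)p<(r-1)(p-1)$, that is, to $r<p+1$. We may therefore choose $\lambda\in\Qpb$ with
\begin{equation}\label{EQ:lambda}
\frac c2<v(\lambda)<\frac{c+s}{r}.
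\end{equation}

\begin{proposition}\label{PR:padic}
Put $a_i=1-\lambda x_i\in L^\times$ for $1\le i\le n$. Then $(a_i,a_j)$ is split for all $i\neq j$, and $\iota(a_1,\dots,a_r)\neq0$.
\end{proposition}

\begin{proof}
Put $\mu=\lambda^2/p$. The first inequality in \eqref{EQ:lambda} says that $v(\mu)>c-1$. By Lemmas~\ref{LM:identity} and~\ref{LM:root},
\[
\{a_i,a_j\}=\Bigl\{1+p\mu\,\frac{x_ix_j}{a_j},\ \lambda x_ja_i\Bigr\}
=p\,\{1+\mu z_{ij},\ \lambda x_ja_i\},
\]
where $z_{ij}$ is a unit with residue $x_ix_j$. This proves the first assertion. Since $\lambda$ is a $p$-th power, it also gives
\[
\iota(a_1,\dots,a_r)=\{1-\lambda x_1\}\cdot\prod_{l=1}^s\{1+\mu z_{2l,2l+1},\ x_{2l+1}a_{2l}\}\quad\text{in }\KM_r(L)/p.
\]
Up to the order of its entries, this symbol has the form considered in Lemma~\ref{LM:nonzero}, with $j=s+1$ and constants $\lambda,-\mu,\dots,-\mu$. The units $f_i$ have residues
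\[
x_1,\qquad x_{2l}x_{2l+1},\qquad x_{2l+1}\qquad(1\le l\le s),
\]
and the wedge product of their logarithmic differentials is $\pm\dlog x_1\wedge\dots\wedge\dlog x_r\neq0$. The valuations of the constants add up to
\[
v(\lambda)+s\bigl(2v(\lambda)-1\bigr)=r\,v(\lambda)-s,
\]
which is less than $c$ by the second inequality in \eqref{EQ:lambda}. So the symbol is nonzero.
\end{proof}

\begin{remark}
When $r\le p-2$, one can avoid Theorem~\ref{TH:BK}. In this range we can take $c/2<v(\lambda)<(s+1)/r$. The derivations $\partial/\partial x_i$ do not decrease the Gauss valuation, so
\[
\{g_1,\dots,g_r\}\longmapsto\det\Bigl(\frac1{g_i}\frac{\partial g_i}{\partial x_j}\Bigr)_{1\le i,j\le r}
\]
is a homomorphism from $\KM_r(L)$ to the valuation ring of $L$. It sends $\{a_1,\dots,a_r\}$ to an element of valuation $r\,v(\lambda)<s+1$. That symbol is therefore not divisible by $p^{s+1}$.
\end{remark}

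\section{Generic Splitting Fields and Azumaya Algebras}

\subsection{Unramified cohomology}

Let $\Gamma$ contain a cycle of odd length $r\le p$, and number the vertices so that the cycle is $1,\dots,r$. Then $\mathbf t=(t_1,\dots,t_r)$ is a split cycle over $K_\Gamma$.

\begin{proposition}\label{PR:generic}
The class $\iota(\mathbf t)$ is a nonzero element of $\Hoh^r_\nr(K_\Gamma/\CC,\ZZ/p)$.
\end{proposition}

\begin{proof}
It is unramified by Proposition~\ref{PR:unramified}. The elements $a_1,\dots,a_n$ of Proposition~\ref{PR:padic} are algebraically independent over $\CC$, so $t_i\mapsto a_i$ embeds $\CC(t_1,\dots,t_n)$ in $L$. All the algebras $(t_i,t_j)$ split over $L$. Thus $(X_\Gamma)_L$ is a product of projective spaces, and its function field $L'$ is a purely transcendental extension of $L$ containing $K_\Gamma$.

The image of $\iota(\mathbf t)$ in $\KM_r(L')/p$ is that of $\iota(a_1,\dots,a_r)\in \KM_r(L)/p$. The latter is nonzero, and $\KM_r(L)/p\to\KM_r(L')/p$ is injective, being split by a specialization map.
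\end{proof}

\subsection{Lifting}

\begin{proposition}\label{PR:lift}
Let $R$ be a localization of a polynomial ring $\CC[y_1,\dots,y_N]$ at a prime ideal, with residue field $K_\Gamma$. Let $\tilde t_1,\dots,\tilde t_r\in R^\times$ lift $t_1,\dots,t_r$. Then one of the Azumaya algebras $(\tilde t_i,\tilde t_{i+1})$, with indices taken modulo $r$, is not split, even over $\operatorname{Frac}R$.
\end{proposition}

\begin{proof}
Otherwise $\tilde{\mathbf t}$ is a split cycle over the rational field $\operatorname{Frac}R$. Its invariant is unramified by Proposition~\ref{PR:unramified}, and hence zero. This means that $\sigma(\tilde{\mathbf t})$ is divisible by $p^{s+1}$. Applying \eqref{EQ:spec}, we find that $\sigma(\mathbf t)$ is divisible by $p^{s+1}$ in $\KM_r(K_\Gamma)$. Then $\iota(\mathbf t)=0$, contrary to Proposition~\ref{PR:generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:lift}]
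Take $\Gamma$ to be a triangle. The field $K_\Gamma$ is finitely generated over $\CC$, so a ring $R$ as in Proposition~\ref{PR:lift} exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
The symbol in the statement is $p^s\iota(\mathbf t)$. The assertions about cohomology thus follow from Proposition~\ref{PR:generic} and Lemma~\ref{LM:divide}.

Suppose that $K_\Gamma$ is retract rational, and let
\[
A\xrightarrow{\ \phi\ }\CC[y_1,\dots,y_N][f^{-1}]\xrightarrow{\ \psi\ }A
\]
be a factorization of the identity, with $\operatorname{Frac}A=K_\Gamma$. We may invert any nonzero $g\in A$, provided we also invert $\phi(g)$. We may thus assume that the $t_i$ are units of $A$ and that the algebras along the cycle are split over $A$. Let $R$ be the localization of the middle ring at $\ker\psi$. The elements $\phi(t_i)$ contradict Proposition~\ref{PR:lift}.
\end{proof}

\begin{remark}
If $j$ is a leaf of $\Gamma$, joined to $i$, then the Severi--Brauer variety belonging to this edge is birational to the variety on which $t_j^{\pm1}$ equals the norm form of the extension obtained by adjoining $t_i^{1/p}$. This equation eliminates $t_j$, so $K_\Gamma$ is rational over $K_{\Gamma\setminus\{j\}}$. By induction, $K_\Gamma$ is rational for every forest. In particular, deleting any one edge from a cycle restores rationality.
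\end{remark}

\subsection{Fields of invariants}

Let $P_\Gamma$ be the group generated by elements $g_1,\dots,g_n$ and by central elements $c_{ij}$, one for each edge $ij$ with $i<j$, subject to
\[
g_i^p=c_{ij}^p=1,\qquad
[g_i,g_j]=\begin{cases}c_{ij}&\text{if $ij$ is an edge,}\\ 1&\text{otherwise}\end{cases}\qquad (i<j).
\]
If $\Gamma$ has $m$ edges, then $P_\Gamma$ is a central extension of $(\ZZ/p)^n$ by $(\ZZ/p)^m$.

\begin{lemma}\label{LM:invariants}
There is a faithful representation $V$ of $P_\Gamma$ such that $\CC(V)^{P_\Gamma}$ is purely transcendental over $K_\Gamma$.
\end{lemma}

\begin{proof}
Let $V_0=\CC^n$, with coordinates $\theta_1,\dots,\theta_n$, and let $g_i$ multiply $\theta_i$ by our primitive $p$-th root of unity and fix the other coordinates. Put $t_i=\theta_i^p$. For each edge $ij$, killing all generators other than $g_i,g_j,c_{ij}$ maps $P_\Gamma$ onto the Heisenberg group of order $p^3$. Let $W_{ij}$ be the representation of dimension $p$ of that group for which the twist of $\PP(W_{ij})$ by $\CC(\theta)/\CC(t)$ is the Severi--Brauer variety of $(t_i,t_j)$. The representation $V=V_0\oplus\bigoplus W_{ij}$ is faithful.

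The elements $c_{ij}$ act trivially on $V_0\times\prod\PP(W_{ij})$, and the quotient of this variety by the generically free action of $(\ZZ/p)^n$ has function field $K_\Gamma$. The torus $\Gm^m$ scaling the $W_{ij}$ commutes with $P_\Gamma$, and the $c_{ij}$ generate its subgroup $\mu_p^m$. Hence $\CC(V)^{P_\Gamma}$ is the function field of a torsor over $K_\Gamma$ under the split torus $\Gm^m/\mu_p^m$. This torsor is trivial by Hilbert's Theorem~90.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:noether}]
Take $P=P_\Gamma$, where $\Gamma$ is a cycle of length $r$. By the no-name lemma, the stable birational class of $\CC(V)^P$ is the same for all faithful $V$. The result follows from Lemma~\ref{LM:invariants} and Proposition~\ref{PR:generic}.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a triangle. Every smooth projective model of $K_\Gamma$ is a unirational variety of dimension $3p$ carrying a non-algebraic integral Hodge class of degree $4$.
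\end{corollary}

\begin{proof}
The dimension is $3+3(p-1)$, and unirationality follows from Lemma~\ref{LM:invariants}. For a unirational smooth projective variety, Colliot-Th\'el\`ene and Voisin \cite[Th\'eor\`eme~1.1]{CTV} identify $\Hoh^3_\nr(-,\QQ/\ZZ)$ with the group of integral Hodge classes of degree $4$ modulo algebraic classes. By Lemma~\ref{LM:divide}, the class $\iota(\mathbf t)$ remains nonzero with $\QQ/\ZZ$ coefficients.
\end{proof}

\end{document}
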